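\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\dee{\partial}
\newcommand\dbar{\bar\partial}
\newcommand\Om{\Omega}
\newcommand\Obar{\overline{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A Riemann Mapping Theorem of linear complexity]
{A Riemann Mapping Theorem of linear complexity for multiply
connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $n$-connected plane domain without point boundary
components is conformally equivalent to a double quadrature domain of
order at most $Cn$, where $C$ is an absolute constant.  The bound does
not depend on the conformal moduli.  Holomorphic functions on the new
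domain obey the area and arc length mean value formulas of a union of
at most $Cn$ discs with complex radii.  Linear growth is best possible
in every conformal class, and almost every class requires order at
least $2n-1$ when $n\ge3$.  For such $n$, no uniform bound exists for
one point double quadrature domains.  It follows that, in a suitable
conformal coordinate, the classical kernel functions of any such
$n$-connected domain are algebraic of degree $O(n)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A disc with center $a$ and radius $r$ has two mean value properties.
A holomorphic function $h$ has area integral $\pi r^2h(a)$ over the
disc and arc length integral $2\pi rh(a)$ over its boundary.  A domain
on which both integrals reduce to finite sums of values of $h$ and its
derivatives is called a double quadrature domain.  Gustafsson showed
that every conformal class of smooth finitely connected domains
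contains a quadrature domain for area \cite{G} and one for arc length
\cite{G2}.  Bell, Gustafsson, and Sylvan \cite{BGS} obtained both
properties at once, even with a single node.  Bell \cite{B} presented
their result as an improved Riemann Mapping Theorem, and used it to
express many objects of potential theory by means of algebraic
functions.

These theorems do not say how complicated the substitute for the disc
has to be.  The number of terms in the area identity, which is called
the order of the domain, governs the degree of the boundary curve and
of the algebraic functions in \cite{B}.  It comes out of an
approximation theorem of Runge or Mergelyan type, and the proofs give
no control over it as holes shrink, cluster, or approach each other.
Lee and Makarov \cite{LM} found the sharp bound for the connectivity in
terms of the order.  In the other direction, we know of no earlier
bound, in terms of the connectivity alone, for the order needed to
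represent all conformal classes, even for area quadrature domains.

We prove here that there is such a bound and that it is linear.  Every
$n$-connected domain without point boundary components can be mapped
conformally onto a bounded domain $D$ with smooth real analytic
boundary on which
\begin{equation}
\label{discs}
\iint_D h\ dA=\sum_{k=1}^N\pi r_k^2\,h(z_k),
\qquad
\int_{bD}h\ |dz|=\sum_{k=1}^N2\pi r_k\,h(z_k),
\end{equation}
where the $z_k$ are points of $D$, the ``radii'' $r_k$ are complex
numbers, and
$$N\le Cn$$
for an absolute constant $C$.  The case $n=N=1$ is Riemann's theorem.
Unlike the maps of \cite{BGS}, ours need not be close to the identity.
This cannot be helped, since algebraic curves of bounded degree do not
approximate all curves.

In \S\ref{secB}, we reduce the problem to finding a half-order
differential on the double whose square is exact.  The mapping theorem
is stated in \S\ref{secM}, where we also cut the double into a part of
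area $O(n)$ and a number of long tubes.

The proof takes up the next three sections.  In \S\ref{secP}, we build
a univalent function that continues holomorphically through all the
tubes.  This is what removes the dependence on the moduli.  In
\S\ref{secD}, we solve the $\dbar$-equation with uniform estimates and
$O(n)$ poles.  In \S\ref{secK}, we remove the periods by means of a
fixed point theorem.

In \S\ref{secL}, we show that the bound is sharp up to the constant,
and that no bound of any size holds for domains with fewer than $n-1$
nodes.  In \S\ref{secC}, we estimate the degrees of the Bergman and
Szeg\H o kernels and of the gradients of solutions to the Dirichlet
problem with rational data.

The use of half-order differentials in this subject is due to
Gustafsson \cite{G2}.  The plan of approximating on the domain together
with some arcs on the back of the double, and then correcting periods,
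comes from \cite{BGS}.  Meromorphic functions whose differentials are
squares have also been studied, with no requirement of univalence,
under the name of odd covers; see \cite{AP} and \cite{FMNP}.  General
background on quadrature domains can be found in \cite{AS} and
\cite{S}.

\section{Basic properties of double quadrature domains}
\label{secB}

Let $\Om$ be a bounded domain bounded by $n$ disjoint smooth real
analytic curves.  Its double $X$ is a compact Riemann surface of genus
$n-1$ with an antiholomorphic involution $\sigma$ fixing $b\Om$.  We
call $\sigma(\Om)$ the back of $X$, and we write
$f^*=\overline{f\circ\sigma}$.  Let $\Pi:X\to\Obar$ be equal to the
identity on $\Obar$ and to $\sigma$ on the back.

Let $T$ be the complex unit tangent vector on $b\Om$ and let $S(z)$ be
the Schwarz function, so that $S(z)=\bar z$ and $S'=\overline T^{\,2}$
on $b\Om$.  The domain is a double quadrature domain if and only if $S$
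and $T$ extend meromorphically to it (see \cite{AS,G,G2}).  The poles
of $S$ are the {\it nodes}, and their number, counted with
multiplicity, is the {\it order}.  On a double quadrature domain of
order $N$, the function $z$ extends to a meromorphic function of degree
$N$ on $X$, equal to $S^*$ on the back.  Since $S'$ is a square, all
the ramification indices of this function are odd.

A {\it half-order differential\/} is a section of the line bundle
$\mathcal S$ on $X$ with frames $\sqrt{dz}$ near $\Obar$ and
$\sqrt{dz^*}$ near $\sigma(\Obar)$, related by
$\sqrt{dz}=T\sqrt{dz^*}$ on $b\Om$.  Its square is a $(1,0)$-form.  The
derivative of a conformal map of $\Om$ has a single valued square root
(see \cite{BGS}).  Hence any univalent function near $\Obar$ may be
used in place of $z$ without changing $\mathcal S$.

\begin{lem}
\label{lemQ}
Suppose that $f$ is a meromorphic function of degree $N$ on $X$ that is
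holomorphic and one-to-one near $\Obar$, and that $df=s^2$ for a
meromorphic half-order differential $s$.  Then some M\"obius
transformation maps $f(\Om)$ onto a bounded domain $D$ that satisfies
\eqref{discs} with $N$ distinct nodes and with all $r_k\ne0$.
\end{lem}

\begin{proof}
Choose a finite regular value $a$ of $f$ outside $f(\Obar)$.  Replacing
$f$ by $1/(f-a)$ and $s$ by $is/(f-a)$, we may assume that the poles of
$f$ are simple.  Put $D=f(\Om)$ and use $z=f$ as the coordinate.  Then
$S=f^*$ has $N$ simple poles $z_k$ in $D$.  We may assume that
$s=\sqrt{dz}$ on $D$.  On the back, write $s=\widetilde T^*\sqrt{dz^*}$.
Then $\widetilde T$ is meromorphic on $D$ and equals $\overline T$ on
$bD$.  Hence $S'=\widetilde T^2$, and $\widetilde T$ has simple poles
at the $z_k$ and no others.  If its residues are written $-ir_k$, then
those of $S$ are $r_k^2$.  Now apply the Residue Theorem to
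$$\iint_Dh\ dA=\frac1{2i}\int_{bD}hS\ dz\quad\text{and}\quad
\int_{bD}h\ |dz|=\int_{bD}h\widetilde T\ dz.\qedhere$$
\end{proof}

\section{The mapping theorem}
\label{secM}

Here is the main result.

\begin{thm}
\label{thmA}
There is an absolute constant $C$ with the following property.  Suppose
that $\Om$ is an $n$-connected plane domain such that no component of
its complement in the Riemann sphere is a point.  Then $\Om$ can be
mapped biholomorphically onto a bounded domain $D$, bounded by $n$
disjoint smooth real analytic curves, which is a double quadrature
domain of order $N\le Cn$.  Moreover, there are distinct points
$z_1,\dots,z_N$ in $D$ and nonzero complex numbers $r_1,\dots,r_N$ such
that \eqref{discs} holds for all $h$ holomorphic on $D$ and continuous
on $\overline D$.
\end{thm}

We may assume that $n\ge2$ and, after a standard preliminary mapping,
that $\Om$ is bounded by smooth real analytic curves.  By
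Lemma~\ref{lemQ}, it is then enough to prove the following statement
about the double.

\begin{thm}
\label{thmB}
There is a meromorphic function $f$ on $X$ of degree at most $Cn$ that
is holomorphic and one-to-one near $\Obar$, and whose differential is
the square of a meromorphic half-order differential.
\end{thm}

The proof will be completed in \S\ref{secK}.  Throughout, $c$ and $C$
denote positive absolute constants that may change from line to line,
and $A\asymp B$ means $cB\le A\le CB$.  We fix at the outset a large
absolute constant $\kappa$.  It need only make the error terms
$O(e^{-\kappa/4})$ in \S\ref{secP} small; the constants implied in
those terms do not depend on $\kappa$.

\begin{lem}
\label{lemG}
The surface $X$ has a smooth $\sigma$-invariant conformal metric with
the following properties.  Every point is the center of a coordinate
disc of radius $c$ in which the metric is $e^{2h}|d\zeta|^2$ with
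$\|h\|_{C^3}\le C$.  There are at most $3n$ disjoint closed cylinders,
permuted by $\sigma$, each of the form
$$\{\tau=t+i\theta:\ |t|\le L,\ \theta\in{\mathbb R}/2\pi{\mathbb Z}\},
\qquad L\ge4\kappa,$$
with metric $|d\tau|^2$, whose complement has area at most $Cn$.
\end{lem}

\begin{proof}
For $n\ge3$, start with the hyperbolic metric, which has area
$4\pi(n-2)$.  Fix a small $\ell_0$.  By the collar theorem
\cite[\S4.1]{Bu}, there are at most $3n-6$ simple closed geodesics of
length $\ell<\ell_0$.  They have disjoint collars, with metric
$(\ell/2\pi)^2\sec^2(\ell t/2\pi)|d\tau|^2$, whose boundary circles
have length at least $2$.  Define $L$ so that the circles $|t|=L+1$
have length $1$.  Then $L\ge4\kappa$ if $\ell_0$ is small, and the
injectivity radius is at least $c$ off the sets $|t|\le L$.  On
$L\le|t|\le L+1$, the logarithm of the conformal factor is bounded
together with its derivatives.  We interpolate there to $|d\tau|^2$ by
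means of a fixed cutoff function.

For $n=2$, $X$ is a rectangular torus, which we scale so that its
shorter side is $2\pi$.  If the other side is bounded, no cylinder is
needed.  Otherwise we cover all but a bounded area by two cylinders
centered on the boundary curves, if these are short, or by one
cylinder, if they are long.
\end{proof}

Distances, balls $B(p,\cdot)$, norms of differentials, and the
Laplacian $\Delta$ will refer to this metric.  The norm of a half-order
differential is given by $|s|^2=|s^2|$.

A cylinder that meets $b\Om$ is invariant under $\sigma$, which acts on
it as a reflection.  Either it meets $b\Om$ in the circle $t=0$, or we
may rotate it so that it meets $\Om$ in the strip $|\theta|<\pi/2$.  In
the second case we call it a {\it neck}.  The {\it tubes\/} of $X$ are
the sets $|t|\le L-\kappa$ in the cylinders that miss $b\Om$, and the
two components of $\kappa\le|t|\le L-\kappa$ in each cylinder that
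meets $b\Om$.  Thus a tube either lies in a neck, or lies in $\Om$ or
$\sigma(\Om)$ at distance at least $\kappa$ from $b\Om$.

Let $d(p)$ be the distance from $p$ to the complement of the union of
the tubes.  The set
$$X_1=\{d\le1\}$$
has area at most $Cn$, and the metric is flat outside it.

\section{A preliminary mapping}
\label{secP}

The tubes can be arbitrarily long, and we cannot afford to put poles in
them.  We therefore look for a univalent function on $\Om$ that is
already holomorphic on all the tubes.  Let $E$ be the union of $\Obar$
and the tubes.

\begin{lem}
\label{lemP}
There are absolute constants $\epsilon,r>0$ for which the following
holds.  Let $U$ be the $r$-neighborhood of $E$ and let
$$\Om'=\{p:\dist(p,\Obar)<\epsilon e^{-6d(p)}\}.$$
There is a holomorphic function $f_0$ on $\Om'\cup U$ such that, with
$\lambda=|df_0|\circ\Pi$,
\begin{enumerate}
\item[(a)] $f_0$ is one-to-one on $\Om'$;
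\item[(b)] $\log\lambda$ is $C$-Lipschitz on $X$, and on $U$ we have
$|df_0|\asymp\lambda$ and $|f_0-f_0\circ\Pi|\le C\lambda$;
\item[(c)] $df_0=s_0^2$ for a holomorphic half-order differential $s_0$
on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
{\it A model for a neck.}  In a neck, let $t_1,t_2,t_3$ be $-L,0,L$,
and put
$$m(\tau)=\sum_{j=1}^3e^{|t_j|}\tanh\frac{\tau-t_j}2.$$
This function maps the strip $|\theta|<\pi/2$ onto something like two
huge discs joined by a channel of unit size.  We claim that, on
$\Sigma=\{|t|\le L,\ |\theta|\le\pi/2\}$,
\begin{equation}
\label{sep}
|m(\tau)-m(\tau')|\ge c\min(1,|\tau-\tau'|)\,e^{|t|-3d(\tau)}.
\end{equation}
(In the variable $e^\tau$, this is a quantitative form of the
univalence of Stieltjes transforms in a half plane \cite{T}.)  Write
$u_j=(\tau-t_j)/2=x_j+iy$, and similarly for $\tau'$.  Then
$$m(\tau)-m(\tau')=\sinh\frac{\tau-\tau'}2\
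\sum_j\frac{e^{|t_j|}}{\cosh u_j\cosh u_j'}.$$
Since $|y|,|y'|\le\pi/4$, the numbers $\cos(y\pm y')$ are nonnegative
and their sum is at least one.  Hence
\begin{align*}
2\re(\cosh u_j\cosh u_j')
&=\sum_\pm\cosh(x_j\pm x_j')\cos(y\pm y')\\
&\ge\cosh(|x_j|-|x_j'|).
\end{align*}
All three terms of the sum over $j$ therefore have positive real part,
and we may keep just one.  We also have $|\cosh u_j|\le e^{|x_j|}$ and
$$\Bigl|\sinh\frac{\tau-\tau'}2\Bigr|\ge
c\min(1,|\tau-\tau'|)\,e^{|x_j-x_j'|}.$$
Together these give
$|m(\tau)-m(\tau')|\ge c\min(1,|\tau-\tau'|)e^{|t_j|-2|t-t_j|}$ for
each $j$.  The $t_j$ nearest to $t$ satisfies
$|t-t_j|\le d(\tau)+\kappa$, and \eqref{sep} follows.

We next show that, for small $\epsilon$, $m$ is one-to-one on the wider
set $|t|\le L$, $|\theta|\le\pi/2+\epsilon e^{-6d}$.  Note that
$|m'|\ge ce^{|t|-3d}$ on $\Sigma$ by \eqref{sep}, and that
$|m'|+|m''|\le Ce^{|t|}$ for $|\theta|\le2$.  Take two distinct points
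of the wider set, labeled so that $|t|-6d(\tau)\ge|t'|-6d(\tau')$.  If
$|\tau-\tau'|\le c_1e^{-3d(\tau)}$ with $c_1$ small, then $m'$ stays in
an open half plane not containing zero along the segment joining them,
so their images differ.  Otherwise, move both to the nearest points of
$\Sigma$.  By \eqref{sep}, the new images differ by at least
$cc_1e^{|t|-6d(\tau)}$, while each image has moved by at most
$C\epsilon e^{|t|-6d(\tau)}$.  This proves the assertion.

Finally, $m$ is odd, $m=O(e^{\kappa/4})$ for $|t|\le\kappa/4$ and
$|\theta|\le2$, and
\begin{equation}
\label{asym}
m=2e^\tau(1+O(e^{-\kappa/4})),\qquad m'=2e^\tau(1+O(e^{-\kappa/4}))
\end{equation}
for $\kappa/4\le t\le L-\kappa/4$ and all $\theta$.

{\it Inserting the models.}  For small $\epsilon$, $\Om'$ consists of
$\Obar$ and disjoint collars on its boundary curves.  (Two short
geodesics from a point $p$ perpendicular to $b\Om$ would reflect to two
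short geodesics from $p$ to $\sigma(p)$, which Lemma~\ref{lemG} rules
out.)  So $\Om'$ is homeomorphic to $\Om$.

In each neck put $R_0=e^{L-\kappa/2}$, and let $\mathcal N$ be the part
of $\Om'$ where $|t|<L-\kappa/4$ and $|m|<R_0$.  By \eqref{asym},
$\mathcal N$ is a band bounded in $\Om'$ by two cross cuts on which
$|m|=R_0$.  Attach to $\Om'$ a copy of the disc of radius $R_0$ about
the origin by identifying $\tau\in\mathcal N$ with $m(\tau)$.  Doing
this for every neck gives a Riemann surface $Y\supset\Om'$.  It is
Hausdorff because $m(\tau)$ tends to the boundary of the disc as $\tau$
tends to a cross cut.  Topologically, each band has been replaced by
another band, attached along the same two cross cuts with the same
orientation.  Hence $Y$ is homeomorphic to $\Om$.  By Koebe's
uniformization theorem for planar Riemann surfaces, there is a
one-to-one holomorphic map $F:Y\to\C$.  Let $f_0$ be its restriction to
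$\Om'$.  This gives (a).

{\it Extension to the tubes.}  On $\mathcal N$ we have $f_0=F\circ m$,
where $F$ is univalent on the disc of radius $R_0$.  On the
$2$-neighborhood of a tube in the neck, $|m|/R_0=O(e^{-\kappa/2})$, so
the same formula extends $f_0$ to that neighborhood.  Let
$x=e^{\pm\tau}$ there, with the sign of $t$.  By \eqref{asym} and the
Koebe distortion theorem, there is a constant $a\ne0$ such that
\begin{equation}
\label{flat}
df_0=a\,(1+O(e^{-\kappa/4}))\,dx.
\end{equation}

Next consider a tube in $\Om$.  The image of its $2$-neighborhood is a
ring domain.  Choose a point $a_0$ in the bounded component of its
complement.  In the $1$-neighborhood of the tube, the image of the
circle $t=\text{const}$ through a point $p$ winds around $a_0$, and has
length at most $C\lambda(p)$ by the distortion theorem.  So
$|f_0-a_0|\le C\lambda$ there.  On the $1$-neighborhood of the
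reflected tube, which is disjoint from the sets considered so far, we
define
$$f_0=a_0+(f_0-a_0)^*.$$

Every point of $\Obar$ that is not within distance one of a tube in a
neck is the center of a ball of radius $c$ in $\Om'$, where the
distortion theorem applies.  Together with the last two paragraphs,
this proves (b) for small $r$.

{\it The square root.}  We describe $\mathcal S$ by means of the
coordinate $z=f_0$.  Put $s_0=\sqrt{dz}$ on $\Om'$, and
$s_0=\sqrt{dz^*}$ near the tubes on the back.  Near a tube in a neck,
$\Om$ is given by $\re x>0$ and $\sigma(x)=-\bar x$.  By \eqref{flat},
$df_0/df_0^*$ is close to the constant $-a/\bar a$, and $T$ is close to
$-ia/|a|$ on {\it both\/} boundary segments.  Hence a single branch of
$(df_0/df_0^*)^{1/2}$ equals $T$ on both.  Its product with
$\sqrt{dz^*}$ continues $s_0$ over the back half of the tube.  This
proves (c).
\end{proof}

\section{Solving the $\dbar$-equation with few poles}
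\label{secD}

We first decide where the poles will go.  Let $Z$ be the set of points
at distance at least $r/2$ from $E$.  It is not empty, since $f_0$ is
not constant.  We use $f_0^*$ as a global coordinate on the back of
$X$, so that we may speak of squares there.  Note that
$|df_0^*|=\lambda$.  By Lemma~\ref{lemP} and the Koebe one-quarter
theorem, there is an absolute $\delta>0$ with the following property.
If a square $Q$ contains $p\in Z$ and has side at most
$\delta\lambda(p)$, then the concentric square $20Q$ lies in
$B(p,r/4)$, and $\lambda$ varies on $20Q$ by a factor less than two.

For each $p\in Z$ choose a closed dyadic square containing $p$ with
side in $(\delta\lambda(p)/2,\delta\lambda(p)]$, and keep the maximal
ones.  From now on, $Q$ denotes one of these squares.  They cover $Z$,
have disjoint interiors, lie in $\{d=0\}$, and have area $\asymp1$ in
$X$.  Let $p_Q$ be the center of $Q$, let $P$ be the set of centers,
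and let $\zeta_Q$ be the coordinate obtained by translating and scaling
$Q$ to the unit square centered at the origin.  If $5Q$ meets $5Q'$,
then their sides differ by a factor of at most two.  Hence, in the
coordinate $\zeta_Q$, the squares meeting $5Q$ form one of finitely
many patterns.  This makes the constants in the following local
constructions absolute.

Let $M$ be the closure of $X-\bigcup Q$.  It contains the
$r/4$-neighborhood of $E$ and lies within distance $r/2$ of $E$.  An
{\it edge\/} is a nondegenerate segment of the form $Q\cap Q'$.  It is
a full side of the smaller square, and it meets $M$ and the other edges
only at its endpoints, which we call {\it vertices}.  Let $W$ be the
complement of the interiors of the squares.  Then $W$ is the union of
$M$ and the edges, and radial projection in each square is a
deformation retraction of $X-P$ onto $W$.

We shall use the following device twice.  Suppose that a compact set
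$A$ and the origin lie in a smoothly bounded plane domain.  Compose the
Green's function with pole at the origin with a smooth convex function
that vanishes near zero and has slope one beyond a sufficiently small
value, and extend by zero.  The result is a nonnegative smooth
subharmonic function on $\C-\{0\}$.  It is positive on $A$, has compact
support in the domain, and differs from $-\log|\zeta|$ by a harmonic
function near the origin.

Using the coordinate $\zeta_Q$, choose such a function $g_Q$, supported
in the interior of $Q$, with
\begin{equation}
\label{g1}
g_Q\ge c\quad\text{at points of $Q$ whose $\zeta_Q$-distance to $bQ$
is at least $1/100$.}
\end{equation}
Now fix a small absolute $\rho>0$, and let $M_j$ be the open
$j\rho$-neighborhood of $M$.  We require that $\overline{M_5}\subset U$,
that all the $g_Q$ vanish within distance $6\rho$ of $W$, and that
there be a locally $C$-Lipschitz retraction
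$$R:M_5\to M$$
that moves points by at most $C$.  To obtain $R$, first project
radially onto $W$.  For small $\rho$, a point of $M_5$ lands either in
$M$, or in the quarter of an edge next to a vertex that belongs to $M$.
Collapse each such quarter to its vertex.

Having fixed $\rho$, use the device again inside the component of
$\operatorname{int}(3Q)-M$ that contains $Q-M$.  We get a function
$g_Q^+$, supported in $3Q$ and vanishing within distance $c$ of $M$,
with
\begin{equation}
\label{g2}
g_Q^+\ge c\quad\text{on }Q-M_1.
\end{equation}

Next we decide on the orders of the poles.  Our weights must be
strictly subharmonic on all of $X_1$, including the part in $\Om$, and
this has to be paid for by poles on the back.  Some squares will pay
much more than others, and the following function keeps the accounts.
Let $V=\sum\Delta g_Q$ on $X-P$, extended by zero to $P$.  Then $V$ is
smooth, $0\le V\le C$, and $\int_QV=2\pi$.  Choose a smooth function
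$\nu$ with $0\le\nu\le C$, $\nu\ge1+V$ on $X_1$, and $\int_X\nu\le Cn$.
Let $w$ be the solution of
$$-\Delta w+Vw=\nu\quad\text{on }X.$$
Since $\nu\ge V$, the maximum principle gives $w\ge1$.  Hence
$|\Delta w|\le Cw$, and Harnack's inequality and the interior gradient
estimate give
\begin{equation}
\label{harnack}
|\nabla w|\le Cw.
\end{equation}
Put $w_Q=\max_Qw$.  Integrating the equation, we find that
\begin{equation}
\label{count}
\sum_Qw_Q\le C\int_XVw=C\int_X\nu\le Cn.
\end{equation}

\begin{lem}
\label{lemD}
There is an absolute constant $K_0$ with the following property.  Let
$\mathcal L$ be either $\mathcal S$ or the trivial bundle, and put
$\gamma=1/2$ or $\gamma=1$ accordingly.  Let $K_0\le K\le H$ and
$k_Q=\lceil Hw_Q\rceil$.  Suppose that either $G_Q=g_Q$ for all $Q$, or
$G_Q=g_Q+g_Q^+$ for all $Q$, and put
$$\Psi=\lambda^\gamma\exp\Bigl(-6d-Kw+\sum_Qk_QG_Q\Bigr).$$
Consider bounded measurable $\mathcal L$-valued $(0,1)$-forms $\eta$
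that are supported in $\bigcup Q$ and vanish near $P$.  There is a
linear operator that assigns to $\eta$ a continuous solution $u$ of
$\dbar u=\eta$ on $X-P$, with a pole of order at most $2k_Q$ at $p_Q$.
If $|\eta|\le\Psi$, then
\begin{equation}
\label{small}
|u|\le C\lambda^\gamma e^{-6d-Kw/2}
\end{equation}
on $M$, and $|u|\le C\lambda^\gamma e^{CHw}$ on $W$.  When $G_Q=g_Q$,
estimate \eqref{small} holds on all of $W\cup M_4$.  The constants $C$
do not depend on $K$ or $H$.
\end{lem}

\begin{proof}
Global $L^2$ estimates would lose a factor that grows with $n$, so we
use the maximum principle, in the manner of Berndtsson \cite{Be}.

Smooth $\log\lambda$ at unit scale, and patch the result to
$\log|df_0|$ in the region $0<d<1$.  Since $\log|df_0|$ is harmonic on
the tubes, Lemma~\ref{lemP}(b) yields a smooth function $\psi$ with
$|\psi-\log\lambda|\le C$ that is harmonic off $X_1$ and satisfies
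$|\Delta\psi|\le C$.  The function $d$ is concave in $t$ on each tube.
So there is a smooth $\tilde d$ with $|\tilde d-d|\le1$,
$\Delta\tilde d\le0$ off $X_1$, and $\Delta\tilde d\le C$.  Put
$$\phi=\gamma\psi-6\tilde d-Kw+\sum k_QG_Q,$$
so that $e^\phi\asymp\Psi$.  Since $k_Q\ge Kw$ on $Q$, we have, on
$X-P$,
$$\Delta\phi\ge K\nu-C1_{X_1}+\sum(k_Q-Kw)\Delta g_Q\ge(K-C)1_{X_1}.$$

Twist $\mathcal L$ by the divisor $\sum k_Qp_Q$ in the first case and
by twice this divisor in the second.  The norm $|\cdot|e^{-\phi}$ is a
smooth metric on the twisted bundle, and we denote it by
$|\cdot|_\phi$.  On $(0,1)$-forms with values in this bundle, the
Bochner--Kodaira formula reads
$$2\dbar\dbar^*=\nabla^*\nabla+\Theta,$$
where $\Theta-\Delta\phi$ is a fixed multiple of the Gauss curvature.
The curvature is bounded and vanishes off $X_1$.  Hence, if $K_0$ is
large, $\Theta\ge0$ on $X$ and $\Theta\ge1$ on $X_1$.  We may therefore
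solve $(\nabla^*\nabla+\Theta)\omega=\eta$ uniquely, with $\omega$ in
$W^{2,q}$ for every finite $q$, and put $u=2\dbar^*\omega$.

If $|\eta|\le\Psi$, then $|\eta|_\phi\le A1_{X_1}\le A\Theta$ with $A$
absolute.  Kato's inequality gives
$\Delta|\omega|_\phi\ge\Theta(|\omega|_\phi-A)$ in the weak sense.
Multiplying by the positive part of $|\omega|_\phi-A$ and integrating,
we see that $|\omega|_\phi\le A$.  Now pair the equation with
$\chi^2\omega$, where $\chi$ is a cutoff function for a ball of radius
$c$.  Since $\Theta\ge0$,
$$\int\chi^2|\nabla\omega|_\phi^2\le
\int\chi^2|\eta|_\phi|\omega|_\phi+
2\int\chi|\nabla\chi|\,|\omega|_\phi|\nabla\omega|_\phi.$$
It follows that $\int_B|u|_\phi^2\le C$ for every ball $B$ of radius
$c$.  If $B=B(p,c)$ misses $P$, then $u$ differs on $B$ from a Cauchy
transform of $\eta$ by a holomorphic function.  Consequently,
\begin{equation}
\label{point}
|u(p)|\le C\sup_B\Psi.
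\end{equation}
By \eqref{harnack}, we may take the radius so small that $w\ge w(p)/2$
on $B$.  We may also assume that all the $G_Q$ vanish on $B$ when $p$
is a point at which \eqref{small} is asserted.  For any $p\in W$, only
boundedly many $G_Q$ are nonzero on $B$, and
$\sum k_QG_Q\le CHw(p)$ there.  The lemma follows.
\end{proof}

\section{Removing the periods}
\label{secK}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We shall construct a family of meromorphic half-order differentials
close to $s_0$ on $M$.  The parameters are a holomorphic $1$-form
$\beta$ on $M_3$ with $|\beta|\le\frac12|df_0|$, which controls the
periods in $M$, and a complex number $a_e$ with $|a_e|\le1$ for each
edge $e$, which controls the integral along $e$.  In the topology of
uniform convergence on compact sets, the parameters form a compact
convex set $\mathcal P$.

Let $K$ be a large constant.  We shall choose $H_1,\dots,H_4$ in turn,
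depending only on $K$.  The constants called $c$ and $C$ will be
independent of all five numbers until $K$ is fixed.

{\it Approximation on $M$.}  Put $s_\beta=s_0(1+\beta/df_0)^{1/2}$,
using the principal branch.  Let $\chi$ be a cutoff function supported
in $M_2$ and equal to one on $M_1$, with $|\nabla\chi|\le C$.  Apply
Lemma~\ref{lemD} to $\eta=s_\beta\dbar\chi$, with $G_Q=g_Q+g_Q^+$ and
$H=H_1$.  By \eqref{g2}, $\Psi\ge\lambda^{1/2}$ off $M_1$ when $H_1$ is
large, and then $|\eta|\le C\Psi$.  Call the solution $u_1$.  Then
$\chi s_\beta-u_1$ is meromorphic on $X$.

{\it Peaks on the edges.}  Orient each edge $e$, and let $\lambda_e$
and $w_e$ be the values of $\lambda$ and $w$ at its midpoint.  Take the
complex affine coordinate $\xi$ in which $e$ is the interval
$[-10,10]$.  Fix a cutoff function $\chi_0$ supported in
$\{|\re\xi|<3,\ |\im\xi|<1\}$ and equal to one on
$\{|\re\xi|\le2,\ |\im\xi|\le1/2\}$.  Put
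$$B_e=\lambda_ee^{H_2w_e},\qquad k_e=H_3w_e,$$
$$q_e^\pm=I_e^{-1/2}\chi_0(\xi\mp4)\,e^{-k_e(\xi\mp4)^2}\sqrt{d\xi},$$
where $I_e\asymp k_e^{-1/2}$ is chosen so that $\int_e(q_e^\pm)^2=1$.
The supports of $q_e^+$ and $q_e^-$ are disjoint from each other, from
$M$ and $P$, and from the other edges.  Define
$$q_e=\tfrac12B_e^{1/2}\bigl((1+a_e)q_e^++i(1-a_e)q_e^-\bigr),
\qquad q=\sum_eq_e.$$
This is affine in the parameters, and
\begin{equation}
\label{peak}
\int_eq^2=B_ea_e,\qquad\int_e|q|^2\le B_e.
\end{equation}
We have $|\dbar q_e|\le CB_e^{1/2}k_e^{1/4}e^{-3k_e}$ where
$|\im\xi|<1/2$, and $|\dbar q_e|\le CB_e^{1/2}k_e^{1/4}e^{k_e}$
everywhere.  Apply Lemma~\ref{lemD} to $\eta=\dbar q$, with $G_Q=g_Q$
and $H=H_4$.  Whatever $H_2$ may be, we can choose $H_3$ so large that
the first bound is at most $\lambda^{1/2}e^{-Kw}\le\Psi$.  The points
of the support with $|\im\xi|\ge1/2$ are covered by \eqref{g1}, so we
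can then choose $H_4$ so large that the second bound is at most $\Psi$
at those points.  The supports have bounded overlap, so
$|\eta|\le C\Psi$.  Call the solution $u_2$.  It satisfies
\eqref{small} on all of $W$.

Our family is
$$s=\chi s_\beta+q-u_1-u_2.$$
Each $s$ is meromorphic on $X$, with poles only in $P$.  On an edge,
\begin{equation}
\label{rest}
\int_e|s-q|^2\le C\lambda_ee^{CH_1w_e}.
\end{equation}
It is important that this bound does not involve $H_2$.  The form
$\alpha=s^2-df_0-\beta$ is holomorphic near $M$.  Since
$s=s_\beta-u_1-u_2$ on $M$,
$$|\alpha|\le C\lambda e^{-6d-Kw/2}\quad\text{on }M.$$

{\it The new value of $\beta$.}  We must represent the periods of
$\alpha$ by a small holomorphic form on the larger set $M_3$.  Let
$\tilde\alpha=R^*\alpha$.  Thus $\tilde\alpha=d(A\circ R)$ locally,
where $A$ is a local primitive of $\alpha$.  This is a bounded closed
form on $M_5$ that equals $\alpha$ almost everywhere on $M$.  By
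\eqref{harnack},
$$|\tilde\alpha|\le C\lambda e^{-6d-K'w},\qquad\text{where }K'=cK.$$
Its $(0,1)$-part is supported in the squares.  Apply Lemma~\ref{lemD}
to this part, extended by zero off $M_5$, using the trivial bundle,
$G_Q=g_Q$, and $K'$ in place of both $K$ and $H$.  We obtain a function
$v$ with
\begin{equation}
\label{vsmall}
|v|\le Ce^{-K'/2}\lambda e^{-6d}\quad\text{on }M_4
\end{equation}
such that the functions $v-A\circ R$ are holomorphic.  So
$$\hat\beta=dv-\tilde\alpha$$
is a holomorphic $1$-form on $M_4$.  Its primitive on a ball of radius
$\rho$ centered in $M_3$ has oscillation at most $Ce^{-K'/2}\lambda$.
The Cauchy estimates give $|\hat\beta|\le Ce^{-K'/2}\lambda$ on $M_3$.
For large $K$, we therefore have $|\hat\beta|\le\frac12|df_0|$ there.

{\it The new values of $a_e$.}  Define $\Phi=f_0+v$ on $M$, and
$\Phi=f_0\circ\Pi$ at the vertices that are not in $M$.  Let $\Phi_e$
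be the increment of $\Phi$ between the endpoints of $e$.  By
Lemma~\ref{lemP}(b) and \eqref{vsmall}, $|\Phi-f_0\circ\Pi|\le C\lambda$
at every vertex.  Since $|\nabla(f_0\circ\Pi)|\le C\lambda$, it follows
that $|\Phi_e|\le C\lambda_e$.  Put
$$\hat a_e=\frac1{B_e}\Bigl(\Phi_e-
\int_e\bigl(2q(s-q)+(s-q)^2\bigr)\Bigr).$$
By \eqref{peak}, \eqref{rest}, and the Schwarz inequality,
$|\hat a_e|\le1$ if $H_2$ is large enough in terms of $H_1$.

{\it The fixed point.}  We have defined a map
$(\beta,(a_e))\mapsto(\hat\beta,(\hat a_e))$ of $\mathcal P$ into
itself.  It is continuous.  Indeed, only the values of $\beta$ on the
support of $\chi$ are used, and the three solution operators do not
depend on the parameters and are continuous by \eqref{point}.  By the
Schauder--Tychonoff theorem, the map has a fixed point.

At the fixed point, along any piecewise smooth path in $M$,
$$\int s^2=\int(df_0+\hat\beta+\alpha)=\int d\Phi,$$
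and by \eqref{peak}, $\int_es^2=\Phi_e$ for every edge.  So $s^2$ has
no periods in $W$.  Since $W$ is a deformation retract of $X-P$, we
conclude that $s^2=df$, where $f$ is meromorphic on $X$ and $f=f_0+v$
on $M$.

{\it Univalence.}  Write \eqref{vsmall} as
$|v|\le\vartheta\lambda e^{-6d}$, where $\vartheta$ is as small as we
please when $K$ is large.  For $p\in\Obar$, the ball of radius
$\rho_p=ce^{-6d(p)}$ about $p$ lies in $\Om'\cap M$, and $v=f-f_0$ is
holomorphic on it.  Since $f_0$ is one-to-one on $\Om'$, the
one-quarter theorem gives
$$|f_0(p)-f_0(p')|\ge c\lambda(p)\min(\dist(p,p'),\rho_p)
\quad\text{for }p'\in\Obar.$$
Label two distinct points of $\Obar$ so that $\lambda e^{-6d}$ is at
least as large at $p$ as at $p'$.  If $\dist(p,p')\ge\rho_p/2$, then
$|v(p)-v(p')|\le C\vartheta\lambda(p)\rho_p$.  Otherwise, the Cauchy
estimates give $|v(p)-v(p')|\le C\vartheta\lambda(p)\dist(p,p')$.  For
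small $\vartheta$, it follows that $f(p)\ne f(p')$, and in the same way
that $df(p)\ne0$.  Hence $f$ is one-to-one near $\Obar$.

We now fix $K$ so that $K'\ge K_0$ and the two smallness conditions
above hold.  Then $H_1,\dots,H_4$ become absolute constants.  The pole
of $f$ at $p_Q$ has order at most $Cw_Q$, and \eqref{count} shows that
$f$ has degree at most $Cn$.
\end{proof}

\section{Lower bounds for the order}
\label{secL}

A bounded quadrature domain of order at most two is simply connected,
and one of order $N\ge3$ has connectivity at most $2N-4$ (see
\cite[Theorem~A2]{LM}).  Hence Theorem~\ref{thmA} shows that the least
order of a double quadrature domain in {\it any\/} given conformal
class lies between $n/2$ and $Cn$.  The same is true for area
quadrature domains.

The next theorem improves the lower bound for most classes, by a
dimension count that is familiar for odd covers (see \cite{FMNP}).  It
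also shows that the one point domains of \cite{BGS} and \cite{B} could
not have served in Theorem~\ref{thmA}.

\begin{thm}
\label{thmL}
Let $n\ge3$.
\begin{enumerate}
\item[(a)] In almost every conformal class of $n$-connected domains,
every double quadrature domain has order at least $2n-1$.
\item[(b)] For each $N$, there is a conformal class of smooth
$n$-connected domains in which every double quadrature domain of order
at most $N$ has at least $n-1$ distinct nodes.
\end{enumerate}
\end{thm}

\begin{proof}
Put $g=n-1$.  The double of a double quadrature domain of order $N$
carries a function of degree $N$ with odd ramification indices.  By the
Riemann--Hurwitz formula, it has at most $g+N-1$ critical values.  Up
to M\"obius transformations, such covers form countably many complex
manifolds of dimension at most $g+N-4$, which map holomorphically to
the Teichm\"uller space of genus $g$.  If $N\le2g$, this dimension is
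less than $3g-3$, and the images are contained in countably many local
complex hypersurfaces.  The doubles of $n$-connected domains form a
totally real, real analytic submanifold of dimension $3g-3$.  A
holomorphic function that is not identically zero vanishes only on a
set of measure zero in such a submanifold.  This proves (a).

To prove (b), take annuli $A_1,\dots,A_{n-1}$, each with a marked
boundary point, and a disc with $n-1$ marked boundary points.  The
double $\widehat A_i$ of $A_i$ is a torus.  On the doubles, choose
disjoint unit coordinate discs centered at the marked points, with
coordinates $x_i$ for $A_i$ and $y_i$ for the disc, in which the
domains are the upper halves and the involution is conjugation.  For
small $\eta>0$, delete the sets $|x_i|\le\eta$ and $|y_i|\le\eta$ and
glue by $x_iy_i=-\eta$.  This produces the double of an $n$-connected
planar domain $\Om_\eta$.  It contains disjoint copies of the surfaces
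$\widehat A_i-\{|x_i|\le\eta\}$.

If (b) fails, then each of these doubles carries a function $f_\eta$ of
degree at most $N$ that is one-to-one on $\Om_\eta$, has odd
ramification indices, and has at most $n-2$ distinct poles.  Along a
sequence $\eta\to0$, there is a fixed $i$ such that $f_\eta$ is
holomorphic on $\widehat A_i-\{|x_i|\le\eta\}$.  Normalize $f_\eta$ by
an affine map so that it vanishes at the center of a fixed closed disc
in $A_i$ and has maximum modulus one on that disc.

Pass to a subsequence along which the points where $f_\eta$ equals $0$
or $1$, at most $2N$ in number, converge in $\widehat A_i$.  Away from
the limit points and the marked point, Montel's theorem gives a
convergent subsequence, and the limit is finite by the normalization.
By the maximum principle, the convergence holds on all of
$\widehat A_i-\{x_i=0\}$.  The limit $f$ is not constant.  By Hurwitz's
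theorem, it takes each value at most $N$ times and is one-to-one on
$A_i$.  So $f$ has a pole at $x_i=0$, and this pole has order at most
two because $f$ is one-to-one on a half disc there.  A nonconstant
function of degree at most two on a torus has four simple ramification
points.  Hence $df$ has a simple zero, and so does $df_\eta$ for small
$\eta$.  This is a contradiction.
\end{proof}

\section{The complexity of the kernel functions}
\label{secC}

It is shown in \cite{BGS} and \cite{B} that the functions in the next
theorem extend to the double of a double quadrature domain and so are
algebraic.  Theorem~\ref{thmA} allows us to bound their degrees in
terms of the connectivity alone.  We say that $h$ is {\it algebraic of
degree at most $k$\/} if $p(z,h(z))\equiv0$ for a nonzero polynomial
$p$ of degree at most $k$ in each variable.

\begin{thm}
\label{thmC}
Let $D$ be the $n$-connected domain given by Theorem~\ref{thmA}, and
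let $a\in D$.  The Schwarz function, the Szeg\H o kernel $S(z,a)$, the
Bergman kernel $K(z,a)$, and the Ahlfors map associated to $a$ are
algebraic in $z$ of degree at most $Cn$.

Suppose that $u$ solves the Dirichlet problem on $D$ with data
$p(z,\bar z)/q(z,\bar z)$, where $p$ and $q$ are polynomials of degree
at most $k$ in each variable and $q(z,\bar z)\ne0$ on $bD$.  Then
$\dee u/\dee z$ is algebraic of degree at most $C(k+1)n$.
\end{thm}

\begin{proof}
Since $z$ has degree $N$ on the double, a meromorphic function of
degree $j$ on the double is algebraic of degree at most $\max(j,N)$.
So we need only count poles.  The Schwarz function has degree $N$ and
the Ahlfors map has degree $n$.  The meromorphic extension
$\widetilde T$ of $\overline T$ has $N$ poles in $D$, and hence
$N+n-2$ zeroes by the argument principle.

The classical boundary identities (see \cite{B1}) can be written
$$S(z,a)=i\,\overline{L(z,a)/\widetilde T(z)},\qquad
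K(z,a)=-\overline{\Lambda(z,a)/\widetilde T(z)^2}.$$
Here the Garabedian kernel $L$ and the Schiffer kernel $\Lambda$ are
holomorphic in $z$ except for a simple and a double pole at $a$,
respectively.  Hence the two kernels extend to the double with degrees
at most $N+n-1$ and $2(N+n-1)$.

Finally, $\psi=p(z,S(z))/q(z,S(z))$ has degree at most $2kN$ on the
double.  Since $\dee u+\dbar u=d\psi$ along $bD$, the form $\dee u$
extends to the back as $d\psi-\sigma^*(\dbar u)$, with at most $4kN$
poles.  The form $dz$ has $2(N+n-2)$ zeroes.  So $\dee u/\dee z$ has
degree at most $4kN+2(N+n-2)$.
\end{proof}

We have made no attempt to compute the constant in Theorem~\ref{thmA},
and the one given by the proof is very large.  Theorem~\ref{thmL} shows
that it cannot be less than two.

\end{document}
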